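\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\bd}{\overline{\partial\mathcal{M}^r_{m\times n}}}

\title{Algebraic boundary of matrices of arbitrary nonnegative rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $r$ we give minimal generators for the prime ideal of each component of the algebraic boundary of the matrices of nonnegative rank at most $r$. They come from a single polynomial, taken from a finite list that depends only on $r$. After a general change of boundedly many rows and columns they form a Gr\"obner basis, and for $r\geq4$ this change cannot be omitted. We describe almost all components explicitly, and we prove the stabilization conjecture of Eggermont, Horobe\c{t} and Kubjas.
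\end{abstract}

\maketitle

\section{Introduction}

A matrix has \emph{nonnegative rank} at most $r$ if it is the product of a nonnegative $m\times r$ matrix and a nonnegative $r\times n$ matrix. Such matrices form a closed semialgebraic subset $\cM^r_{m\times n}$ of the variety of matrices of rank at most $r$. The Zariski closure of its boundary in that variety is the \emph{algebraic boundary} $\bd$.

The first nontrivial case is $r=3$. Building on \cite{MSS}, Kubjas, Robeva and Sturmfels \cite{KRS} listed its irreducible components. Eggermont, Horobe\c{t} and Kubjas \cite{EHK} proved that the ideal of a nontrivial component is minimally generated by the $4\times4$ minors and by $\binom m3$ or $\binom n3$ sextics, and showed with a computer calculation that these form a Gr\"obner basis. For $r\geq4$, Krone and Kubjas \cite{KK} studied the rigid factorizations that occur on the boundary, and noted that no description of the boundary is known. Our main result treats all components in all ranks.

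\begin{theorem}\label{thm:main}
Let $m,n>r\geq3$ and let $X$ be an irreducible component of $\bd$. Then $X$ is a hypersurface in the variety of matrices of rank at most $r$, and there are integers $w$ and $d$ with the following properties.
\begin{itemize}
\item[(a)] The prime ideal of $X$ is minimally generated by the $\binom m{r+1}\binom n{r+1}$ minors of size $r+1$ and by forms of degree $d$. These forms are indexed by the semistandard tableaux with $r$ rows and $|w|$ columns, with entries at most $n$ if $w\geq0$ and at most $m$ if $w<0$.
\item[(b)] The forms are determined by one polynomial, which involves $p$ rows and $q$ columns, where
\[p\leq(r-1)^2,\qquad q\leq(r-1)^2,\qquad p+q\leq r^2-r+1.\]
These bounds are sharp. Up to scaling and relabeling, only finitely many such polynomials occur as $m$, $n$ and $X$ vary. The largest $d$ that occurs lies between $2^{\lfloor r^2/4\rfloor}r^{-r}$ and $27^{r^2}$.
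\item[(c)] Put these rows and columns first. After a general linear change of the first $\max(p,r)$ rows and the first $\max(q,r)$ columns, the generators in \textup{(a)} form a Gr\"obner basis for the graded reverse lexicographic order. For each $r\geq4$ there are components for which this is false without the change of coordinates.
\item[(d)] Without the change of coordinates, and with the variables ordered as in Section~\ref{sec:equiv}, the degree of the reduced graded reverse lexicographic Gr\"obner basis is bounded in terms of $r$ alone.
\end{itemize}
\end{theorem}

The second result proves \cite[Conjecture 5.5]{EHK}, which asks for a threshold $n_0$ beyond which a column of a boundary matrix can always be deleted. We find the optimal threshold for all $m\geq3r-1$.

\begin{theorem}\label{thm:stab}
Let $m>r\geq3$. Suppose that $n\geq r^2-r+2$, or that $n\geq(r-1)^2+1$ and $m\geq3r-1$. Then every matrix on $\bd$ has a column whose deletion gives a matrix on $\overline{\partial\cM^r_{m\times(n-1)}}$. This fails for $n=(r-1)^2$ and $m\geq2r$.
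\end{theorem}

We also list the components with $p+q=r^2-r+1$ and express their $d$ and $w$ by intersection numbers (Theorem~\ref{thm:simple}). As $m,n\to\infty$, these are almost all components, and for $r=3$ they are all the nontrivial ones. The remaining components are characterized by a local condition, but we do not list them.

In statistics, $\cM^r_{m\times n}$ is the cone over a mixture model. Maximum likelihood estimates often lie on its boundary, and the equations of the boundary are needed to compute them exactly \cite{KRS}.

Several of our tools are taken from earlier work. The passage from a component to a semi-invariant of the two factors is the method of \cite{EHK}. Once the component is known to be a hypersurface, the shape of its ideal reflects the classical description of divisors on determinantal varieties \cite[Sections 8 and 9]{BV}, \cite{BRW}. The linearization of a factorization, the number $r^2-r+1$, and the idea of making a factorization unique by appending rows and columns appear in \cite{KK}. Counting initial monomials by the RSK correspondence goes back to \cite{St}, and our use of Higman's lemma follows \cite{BD,HS}.

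Section~\ref{sec:def} fixes notation. Section~\ref{sec:gen} finds the generators, and Section~\ref{sec:simple} describes the components with $p+q=r^2-r+1$; together they prove (a) and (b). Parts (c) and (d) are proved in Section~\ref{sec:gb}, and Theorem~\ref{thm:stab} in Section~\ref{sec:stab}. Section~\ref{sec:open} states what remains open. Appendix~\ref{app} contains a table for $r=4$.

\section{Definitions}\label{sec:def}

Throughout, $m,n>r\geq3$ and $N=(r-1)^2$. We write $M_{m\times n}$ for the complex $m\times n$ matrices, with coordinates $x_{ij}$, and $M^r_{m\times n}$ for those of rank at most $r$. The boundary of $\cM=\cM^r_{m\times n}$ is taken in the real points of $M^r_{m\times n}$. A \emph{pair} is a point $(A,B)$ of $M_{m\times r}\times M_{r\times n}$, and $\mu(A,B)=AB$. Rows and columns of a pair mean rows of $A$ and columns of $B$. A \emph{monomial matrix} is a permutation matrix times a positive diagonal matrix.

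The group $\GL_r$ acts on pairs by $(A,B)\mapsto(Ag^{-1},gB)$. Over the matrices of rank $r$ the map $\mu$ is a principal $\GL_r$-bundle, and the remaining matrices and pairs have codimension at least two. A polynomial $F$ is a \emph{semi-invariant of weight $w$} if $F(Ag,g^{-1}B)=\det(g)^wF(A,B)$. The irreducible hypersurfaces in $M^r_{m\times n}$ are thus the varieties $X_F=\overline{\mu(V(F))}$, where $F$ is an irreducible semi-invariant, unique up to a scalar, and
\begin{equation}\label{eq:ideal}
\cI(X_F)=\{f : F \text{ divides } \mu^*f\}.
\end{equation}
A row or column is \emph{essential} if $F$ involves one of its entries. Their numbers are $p$ and $q$. The same $F$ defines a hypersurface in every size that contains its essential rows and columns.

Let $(A,B)$ be a real pair with $AB$ of rank $r$. Choose a local section $\sigma$ of $\mu$ through it and put $\phi=F\circ\sigma$. Near $(A,B)$ the functions $F$ and $\phi\circ\mu$ differ by a positive factor. So if $F$ is real and $(A,B)$ is a zero with $\nabla F\neq0$, then $\phi$ is a local equation for $X_F$ with $d\phi\neq0$.

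Fix a countable field $K\subset\mathbb R$ over which all components of the algebraic boundaries are defined, for all $m,n$. Let $F$ be an irreducible semi-invariant with coefficients in $K$. A real pair is a \emph{generic zero} of $F$ if the polynomials over $K$ vanishing on its orbit are exactly the multiples of $F$. If $AB$ has rank $r$, this says that $AB$ lies on $X_F$ but on no proper subvariety defined over $K$. A generic zero remains one when inessential rows or columns are deleted. The same holds when we append rows or columns whose entries are algebraically independent over $K$ and the old entries.

A \emph{witness} for $F$ is a nonnegative generic zero near which $F$ does not change sign on nonnegative pairs. We call $F$ a \emph{boundary polynomial} if it has a witness. This does not depend on the number of inessential rows and columns.

A \emph{pattern} is a set $Z$ of positions in a pair, and $L_Z$ is the space of pairs vanishing on $Z$. Let $\psi_Z$ be the action map on $\GL_r\times L_Z$. Since diagonal matrices preserve $L_Z$,
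\begin{equation}\label{eq:codim}
\operatorname{codim}\operatorname{Im}\psi_Z\geq|Z|-r^2+r.
\end{equation}
A \emph{stress} of $(A,B)\in L_Z$ is a pair $(\Lambda,\Gamma)$ supported on $Z$ with $A^T\Lambda=\Gamma B^T$, that is,
\begin{equation}\label{eq:stress}
\sum_i a_{ik}\lambda_{il}=\sum_j\gamma_{kj}b_{lj}\qquad(1\leq k,l\leq r).
\end{equation}
The equations with $k=l$ hold automatically. The stresses are the covectors that annihilate the image of the differential of $\psi_Z$ at $(I,(A,B))$.

\section{Generators of the Ideal of a Boundary Component}\label{sec:gen}

\subsection{Boundary polynomials}

We first attach a polynomial to each component.

\begin{lemma}\label{lem:witness}
Each component $X$ of $\bd$ equals $X_F$ for a boundary polynomial $F$ that is homogeneous in each row and each column. There is a matrix $M\in\cM$ of rank $r$ all of whose nonnegative factorizations are witnesses for $F$.
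\end{lemma}

\begin{proof}
Consider a boundary point of rank $s$. Schur complements identify a neighborhood of it with the product of a ball and a neighborhood of $0$ in the real points of $M^{r-s}_{(m-s)\times(n-s)}$. As $m,n>r$, the point has arbitrarily small neighborhoods whose matrices of rank $r$ form a dense connected manifold $U$. This manifold meets the complement of $\cM$. It also meets the interior, because products of positive factors of rank $r$ are interior points and are dense in $\cM$. Thus $\partial\cM$ disconnects $U$ and has codimension one in it. It follows that $X$ is a hypersurface $X_F$ and that $X\cap\partial\cM$ has real dimension $\dim X$. Positive scalings of rows and columns preserve $\partial\cM$ and form a connected group. So they preserve $X$, which gives the homogeneity.

Choose $M\in X\cap\partial\cM$ outside the countably many proper subvarieties of $X$ defined over $K$. It has rank $r$, lies on no other component, and its real factorizations are generic zeros, at which $\nabla F\neq0$. Take a nonnegative one and let $\phi$ be the local equation above. Near $M$, each of the connected sets $\{\phi>0\}$ and $\{\phi<0\}$ avoids $\partial\cM$, so it lies in $\cM$ or is disjoint from $\cM$. They cannot both lie in the closed set $\cM$, as $M$ is not an interior point. Hence $\phi$ does not change sign on $\cM$ near $M$, and the factorization is a witness.
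\end{proof}

\begin{lemma}\label{lem:gradient}
Let $(A,B)$ be a witness for $F$, and let $Z$ be its set of zeros. Up to sign, the gradient $(\Lambda,\Gamma)$ of $F$ at $(A,B)$ is a nonnegative stress. Its nonzero rows and columns are exactly the essential ones.
\end{lemma}

\begin{proof}
We may assume that $(A,B)$ is a local minimum of $F$ on the nonnegative pairs. Then the gradient is nonnegative and supported on $Z$. It is a stress because $F$ vanishes on the orbit. The vector $(\partial F/\partial a_{il})_l$ transforms linearly under $\GL_r$. If it vanishes at $(A,B)$, then it vanishes on the orbit, so its entries are multiples of $F$ and hence zero. The same argument applies to columns.
\end{proof}

\begin{prop}\label{prop:bounds}
Let $(A,B)$ be a witness for $F$.
\begin{itemize}
\item[(i)] The pair has at most $r^2-r+1$ zeros.
\item[(ii)] We have $p,q\geq1$, and any $r$ columns of $B$ are linearly independent.
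\item[(iii)] If $q\geq r$, then $B$ has at most $N$ zeros.
\end{itemize}
In particular, $p+q\leq r^2-r+1$ and $p,q\leq N$.
\end{prop}

\begin{proof}
(i) The closure of $\operatorname{Im}\psi_Z$ is defined over $\mathbb Q$ and contains the orbit of $(A,B)$. So it contains $V(F)$, and we apply \eqref{eq:codim}.

(ii) If $q=0$, then $A^T\Lambda=0$. By nonnegativity an essential row of $A$ is zero. All its $r$ coordinates then vanish on the orbit and are multiples of $F$, which is absurd. Likewise $p\geq1$. A maximal minor of $B$ that vanished at the witness would be a multiple of $F$, forcing $p=0$.

(iii) Suppose that column $l$ of $\Lambda$ is zero. By \eqref{eq:stress} and nonnegativity, $b_{lj}=0$ for each essential column $j$, contradicting (ii). So each column of $A$ contains a zero, and (i) leaves at most $r^2-2r+1$ zeros for $B$.

By Lemma~\ref{lem:gradient}, each essential row and column contains a zero. Together with transposition, this gives the last statement.
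\end{proof}

We now pass from the local condition back to the boundary.

\begin{lemma}\label{lem:unique}
Let $(A,B)$ be a nonnegative pair that agrees with a witness for $F$ in the essential rows and columns. Suppose that $M=AB$ has rank $r$ and that $(A,B)$ is its only nonnegative factorization up to monomial matrices. Then $X_F$ is a component of $\bd$.
\end{lemma}

\begin{proof}
Normalize factorizations so that the columns of the first factor sum to one. The normalized nonnegative factorizations of matrices near $M$ are bounded. By compactness and uniqueness, each matrix in $\cM$ close to $M$ has a nonnegative factorization close to $(A,B)$. So the local equation $\phi$ does not change sign on $\cM$ near $M$. As $d\phi\neq0$, all points of $\cM\cap X_F$ near $M$ lie on $\partial\cM$.

Perturb the inessential entries of $(A,B)$ to positive numbers that are algebraically independent over $K$ and the essential entries. The result is a generic zero of $F$ whose product lies on $\partial\cM$. A component through this product is defined over $K$, so it contains $X_F$ and equals it.
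\end{proof}

\begin{theorem}\label{thm:finite}
If $F$ is a boundary polynomial, $m\geq p+r$ and $n\geq q+r$, then $X_F$ is a component of $\bd$. For fixed $r$ there are finitely many boundary polynomials up to scaling and relabeling.
\end{theorem}

\begin{proof}
Take the essential rows and columns of a witness. Append the identity matrix to both factors, and fill up with nonnegative rows and columns. If $(Ag^{-1},gB)$ is nonnegative, then so are $g$ and $g^{-1}$, and $g$ is monomial. Lemma~\ref{lem:unique} applies. By Proposition~\ref{prop:bounds}, every boundary polynomial is therefore a relabeling of one that defines a component for $m=n=N+r$.
\end{proof}

\begin{prop}\label{prop:upper}
A boundary polynomial $F$ has degree at most $27^{r^2}$.
\end{prop}

\begin{proof}
Let $Z$ be the set of zeros of a witness. Let $\Sigma$ consist of the pairs $(A,B)$ for which there are $g,h$ with $gh=I$ such that $(Ag,hB)$ lies in $L_Z$ and has a stress whose entries sum to one. These pairs are critical values of $\psi_Z$, so $\Sigma$ is not dense. It is constructible over $\mathbb Q$, is stable under $\GL_r$, and contains the witness. Hence $V(F)$ is a component of $\overline\Sigma$, and a general line meets $\Sigma$ in a finite set of at least $\deg F$ points. On this line the conditions above are equations of degree at most $3$ in $1+2r^2+|Z|\leq3r^2$ unknowns. By B\'ezout's inequality their zero set has at most $3^{3r^2}$ components. Each component lies over one point of the line.
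\end{proof}

\subsection{The ideal of $X_F$}

We recall some classical facts; see \cite[Sections 7, 9 and 11]{BV}. The Cauchy formula reads $\C[M_{m\times n}]=\bigoplus_\lambda\mathbb S_\lambda\C^m\otimes\mathbb S_\lambda\C^n$. The highest weight vectors are products of top left minors. The ideal $I_a$ of $a\times a$ minors is the sum of the terms in which $\lambda$ has at least $a$ parts. Let $\mathcal H$ be the sum of the terms with at most $r$ parts. Then $\ker\mu^*=I_{r+1}$, and $\mu^*$ maps $\mathcal H$ isomorphically onto the $\GL_r$-invariants.

The $\SL_r$-invariants are generated by the entries of $AB$ and the maximal minors of $A$ and $B$. Hence, for $w\geq0$, the semi-invariants of weight $-w$ are generated over the invariants by the products of $w$ maximal minors of $B$. These products span a space with basis $\det_{B,\tau}$. Here $\tau$ runs over the semistandard tableaux with $r$ rows, $w$ columns and entries at most $n$, and each column of $\tau$ selects a minor.

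Let $F$ be a boundary polynomial of degree $d_A$ in $A$ and $d_B$ in $B$. Put
\[w=(d_A-d_B)/r,\qquad d=\max(d_A,d_B),\]
so that $w$ is the weight of $F$. If $w\geq0$, define $f_\tau\in\mathcal H$ by $\mu^*f_\tau=F\det_{B,\tau}$. If $w<0$, use products of $|w|$ minors of $A$ instead. The $f_\tau$ have degree $d$.

\begin{theorem}\label{thm:generators}
The minors of size $r+1$ and the $f_\tau$ minimally generate $\cI(X_F)$. For $w\geq0$ the number of forms $f_\tau$ is $\prod_{i=1}^r\prod_{j=1}^w\frac{n-i+j}{i+j-1}$.
\end{theorem}

\begin{proof}
By symmetry let $w\geq0$. By \eqref{eq:ideal}, $\mu^*\cI(X_F)$ consists of the products of $F$ with the semi-invariants of weight $-w$. So the given polynomials generate. The $f_\tau$ have the same degree and are linearly independent modulo $I_{r+1}$, so none is redundant.

A redundant minor would give a nonzero element of $I_{r+1}$ of degree $r+1$ in the ideal of the $f_\tau$. If $w\geq1$, then $d=d_B+rw\geq r+1$, and linear independence excludes this. If $w=0$, there is a single form $f\notin I_{r+1}$. As $I_{r+1}$ is prime, the nonzero multiples of $f$ in it have degree greater than $r+1$. The count is the hook content formula.
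\end{proof}

\section{Components with $r^2-r+1$ Essential Rows and Columns}\label{sec:simple}

The \emph{crown graph} has vertices $1,\dots,r,1',\dots,r'$, with an edge between $l$ and $k'$ whenever $k\neq l$. Its $r^2-r$ edges index the nontrivial equations \eqref{eq:stress}. Let $e(T)$ be the number of edges inside a set $T$ of vertices.

A pattern $Z$ is \emph{simple} if it has at most one position in each row of $A$ and each column of $B$. We place the positions in column $l$ of $A$ at the vertex $l$, and those in row $k$ of $B$ at $k'$. The \emph{type} $\delta$ of $Z$ records the number $\delta(v)$ of positions at each vertex $v$. We call $\delta$, and a simple pattern of type $\delta$, \emph{admissible} if
\[\sum_v\delta(v)=r^2-r+1\qquad\text{and}\qquad\sum_{v\in T}\delta(v)\geq e(T)+1\quad\text{for all }T\neq\emptyset.\]

An invertible matrix $g$ determines an ordered simplex in $\mathbb P^{r-1}$. Its vertices are the columns of $g$ and its facets are the rows of $g^{-1}$. For a vector $\eta$ with sum $r^2-r$, let $\nu(\eta)$ be the number of simplices whose vertex $l$ lies on $\eta(l)$ given general hyperplanes and whose facet $k$ contains $\eta(k')$ given general points, for all $k,l$. These numbers are the multidegrees of the closure $Y$ of the set of simplices in $(\mathbb P^{r-1})^r\times(\check{\mathbb P}^{r-1})^r$.

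\begin{theorem}\label{thm:simple}
For each admissible pattern $Z$, the closure of $\operatorname{Im}\psi_Z$ is the zero set of a boundary polynomial $F_Z$. Its essential rows and columns are those that meet $Z$. Every boundary polynomial with $p+q=r^2-r+1$ arises in this way, from a pattern that is unique up to permuting $1,\dots,r$. The degree of $F_Z$ in the row or column of a position at $v$ is $\nu(\delta-e_v)$.
\end{theorem}

Thus $F_Z$ is a multigraded Chow form of $Y$, and the degree formula is of the kind proved in \cite{OT}. It determines $d$ and $w$. For $r=3$ and $\delta=(2,1,1;1,1,1)$ it gives row degrees $2,2,1,1$ and column degrees $1,1,1$. So $d=6$ and $w=1$, as in \cite{EHK}.

\begin{proof}
Let $Z$ be simple, with $|Z|=r^2-r+1$ and all $\delta(v)>0$. In \eqref{eq:stress}, the unknown for a position at $v$ occurs exactly in the equations for the edges at $v$. The nonzero coefficients are, up to sign, distinct coordinates on $L_Z$. By Hall's theorem, all maximal minors of the coefficient matrix are nonzero polynomials if and only if $\sum_{v\notin T}\delta(v)\leq r^2-r-e(T)$ for all $T\neq\emptyset$. This is admissibility.

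Let $Z$ be admissible. Consider the linear space of real pairs in $L_Z$ for which the indicator vector of $Z$ is a stress. It contains a pair that is positive off $Z$: fill the row or column of each position at $v$ with the value $1/\delta(v)$. It also contains a pair where all maximal minors are nonzero: take a general pair in $L_Z$ and multiply its rows and columns by the entries of its stress. So some pair in this space has both properties. All nearby real pairs in $L_Z$ are positive off $Z$, and their stresses form a line spanned by a positive vector. Choose one, $(A,B)$, whose nonzero entries are algebraically independent over $K$.

The general corank of $\psi_Z$ is one, so the closure of its image is an irreducible hypersurface $V(F_Z)$ defined over $\mathbb Q$. The pair $(A,B)$ is a generic zero. The gradient there is a nonzero stress, so we may assume it is positive on $Z$ and zero elsewhere. Since $F_Z$ vanishes on $L_Z$, it is nonnegative on the nonnegative pairs near $(A,B)$. Thus $(A,B)$ is a witness, and Lemma~\ref{lem:gradient} identifies the essential rows and columns.

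Conversely, let $F$ be a boundary polynomial with $p+q=r^2-r+1$. By Lemma~\ref{lem:gradient} and Proposition~\ref{prop:bounds}, the set $Z$ of zeros of a witness is simple, and the gradient is a stress that is positive on all of $Z$. For $k\neq l$, equation \eqref{eq:stress} shows that $\delta(l)>0$ if and only if $\delta(k')>0$. The crown graph is connected, so all $\delta(v)$ are positive. The irreducible variety $\overline{\operatorname{Im}\psi_Z}$ contains $V(F)$, and equals it by \eqref{eq:codim}. So the stresses of a general pair in $L_Z$ form a line. It is spanned by the gradient, whose support is $Z$. Hence all maximal minors are nonzero and $Z$ is admissible.

For uniqueness, suppose $F_Z=F_{Z'}$. Let $(A,B)\in L_Z$ be general, with gradient $(\Lambda,\Gamma)$, and take any $g$ with $(Ag,g^{-1}B)\in L_{Z'}$. The gradient at this second pair is supported on $Z'$, and its first part is a nonzero multiple of $\Lambda g^{-T}$. The rows of $\Lambda$ include nonzero multiples of all unit vectors, so $g^{-T}$ has one nonzero entry in each row. Therefore $Z'$ is a permutation of $Z$, and $g$ is diagonal if $Z'=Z$.

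The condition $(Ag,g^{-1}B)\in L_Z$ says that the simplex of $g$ satisfies one incidence for each position of $Z$. We have just shown that the irreducible variety of pairs with such a simplex maps birationally onto $V(F_Z)$. Fix general values for all rows and columns except the one under consideration, and move that one along a general line. There are $\nu(\delta-e_v)$ simplices satisfying the other incidences, and each satisfies the last incidence at one point of the line. This gives the degree.
\end{proof}

\begin{ex}\label{ex:orient}
Orient the crown graph so that every vertex can be reached from a vertex $v$, and let $\eta$ be the vector of indegrees. Then $\eta+e_v$ is admissible, because a nonempty set $T$ either contains $v$ or receives an edge from outside. In particular, orient a Hamiltonian cycle cyclically and the other $r^2-3r$ edges arbitrarily. This gives boundary polynomials with $p+q=r^2-r+1$ for every $p$ with $r\leq p\leq N$. So the bounds in Proposition~\ref{prop:bounds} are sharp.
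\end{ex}

The admissible types are the integral break divisors of the crown graph plus the all-ones vector. By \cite{ABKS} their number is the number of spanning trees, which is $r^{r-2}(r-1)(r-2)^{r-1}$. Theorems~\ref{thm:finite} and~\ref{thm:simple} give the following count, in which $(m)_p=m(m-1)\cdots(m-p+1)$.

\begin{corollary}
For fixed $r$ and $m,n\geq r^2-r+1$, the number of components of $\bd$ is a polynomial in $m$ and $n$. Up to terms of degree at most $r^2-r$, it equals
\[\frac1{r!}\sum_{\delta\ \mathrm{admissible}}\frac{(m)_{p}\,(n)_{q}}{\prod_v\delta(v)!},\qquad p=\sum_l\delta(l),\quad q=\sum_k\delta(k').\]
\end{corollary}

For $r=3$ this sum is the number of nontrivial components found in \cite[Theorem 6.1]{KRS}. The next statement completes the proof of Theorem~\ref{thm:main}(a) and (b).

\begin{prop}
Some $F_Z$ has $d\geq2^{\lfloor r^2/4\rfloor}r^{-r}$.
\end{prop}

\begin{proof}
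We may assume $r\geq4$. Let $s=\lfloor r/2\rfloor$ and $T=\{1,\dots,s,(s+1)',\dots,r'\}$. Both $T$ and its complement induce complete bipartite graphs with $s(r-s)$ edges. Orient the complement so that all its vertices can be reached from one of them, $v$, and orient all edges between the two sets towards $T$. Some indegree vector on $T$ is shared by $c\geq2^{s(r-s)}r^{-r}$ orientations of $T$; use one of these. If $\eta$ is the resulting indegree vector, then $\eta+e_v$ is admissible by Example~\ref{ex:orient}. By Theorem~\ref{thm:simple}, $d\geq\nu(\eta)\geq1$. We show that $c$ divides $\nu(\eta)$.

Let $Y_T$ be the variety of points $g_1,\dots,g_s$ and hyperplanes $h_{s+1},\dots,h_r$ with $h_k(g_l)=0$. Affinely, the locus where the $g_l$ have rank $s-t$ has dimension $r^2-s(r-s)-t^2$. Hence $Y_T$ is a reduced and irreducible complete intersection, of class $\prod_{l\leq s<k}(x_l+y_k)$ in terms of the hyperplane classes. Expanding the product, we see that $c$ points of $Y_T$ satisfy the incidences at the vertices in $T$.

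Now let the given points and hyperplanes vary. The incidence variety over $Y$ maps to the incidence variety over $Y_T$, which maps to the space of these data. All three are irreducible and have the same dimension. The composite map has degree $\nu(\eta)\geq1$ and the second map has degree $c$, so $c$ divides $\nu(\eta)$.
\end{proof}

\section{Gr\"obner Bases}\label{sec:gb}

An \emph{antidiagonal} of length $t$ is a monomial $x_{i_1j_t}\cdots x_{i_tj_1}$ with $i_1<\dots<i_t$ and $j_1<\dots<j_t$. Call a term order \emph{suitable} if $x_{ij}\succ x_{i,j+1}$ and $x_{ij}\succ x_{i+1,j}$ for all $i,j$, and the leading term of each minor is its antidiagonal. Every graded reverse lexicographic order satisfying these inequalities is suitable. This includes the usual one, with the variables listed row by row. For a suitable order the minors of size $r+1$ form a Gr\"obner basis of $I_{r+1}$ \cite{St}.

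\subsection{The minimal generators as a Gr\"obner basis}

\begin{theorem}\label{thm:generic}
Fix a suitable order. Suppose that the boundary polynomial $F$ involves only the first $p_0$ rows and $q_0$ columns, where $r\leq p_0\leq m$ and $r\leq q_0\leq n$. For general $\kappa\in\GL_{p_0}\times\GL_{q_0}$, the minors of size $r+1$ and the forms $f_\tau$ built from $\kappa F$ are a Gr\"obner basis of $\cI(X_{\kappa F})=\kappa\,\cI(X_F)$.
\end{theorem}

\begin{proof}
Transposition preserves suitability, so let $w\geq0$. We first find the leading terms. Let $U$ be the span of all $\kappa F$, and let $U_\tau\subset\mathcal H$ be the preimage of $U\det_{B,\tau}$. This is a $\GL_{p_0}$-module, generated from its highest weight vectors by lowering operators. These operators replace a variable $x_{ij}$ by $x_{i+1,j}$, which makes monomials smaller. So the largest monomial occurring in $U_\tau$ occurs in a highest weight vector. Such a vector involves only the first $r$ rows, because it lies in $\mathcal H$.

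Let $A_0$ consist of the first $r$ rows of $A$, and put
\[U_0=\{h\in\C[M_{r\times q_0}]:\det(A_0)^w\mu^*h\in U\}.\]
A semi-invariant of weight $w$ in $A_0$ and $B$ is $\det(A_0)^w$ times an invariant. Hence the elements of $U_\tau$ that involve only the first $r$ rows are the products $h[\tau]$ with $h\in U_0$. Here $[\tau]$ is the product of the maximal minors of the first $r$ rows of $(x_{ij})$ selected by $\tau$.

The space $U_0$ is a nonzero $\GL_r\times\GL_{q_0}$-module that does not depend on $\tau$. By the same argument with lowering operators, its largest monomial $c$ is the leading monomial of a product of top left minors. So $c$ involves only variables with $i+j\leq r+1$, and the largest monomial occurring in $U_\tau$ is $c\cdot\ini[\tau]$. For general $\kappa$, this is the leading monomial of $f_\tau$ for every $\tau$.

It remains to compare Hilbert functions. By the Cauchy formula, the dimension of $\cI(X_{\kappa F})/I_{r+1}$ in degree $d+e$ is
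\begin{equation}\label{eq:hilbert}
\sum_\lambda\dim\mathbb S_\lambda\C^m\cdot\dim\mathbb S_{\lambda+(w^r)}\C^n,
\end{equation}
summed over the partitions of $e$ with at most $r$ parts. No variable with $i+j\leq r+1$ occurs in an antidiagonal of length $r+1$. Multiplication by $c$ therefore preserves the monomials outside $\ini(I_{r+1})$. So it suffices to show that \eqref{eq:hilbert} counts the monomials of degree $e+rw$ outside $\ini(I_{r+1})$ that are divisible by some $\ini[\tau]$. The $\ini[\tau]$ are exactly the products of $w$ antidiagonals of length $r$ in the first $r$ rows, as one sees by sorting each row.

Apply RSK to a monomial, inserting column indices and recording row indices. By Greene's theorem \cite{Gr}, the first $t$ columns of the shape have as many boxes as the largest product of $t$ antidiagonals dividing the monomial has factors. So the monomial lies outside $\ini(I_{r+1})$ exactly when its shape has at most $r$ rows. The entries at most $r$ of the recording tableau fill the shape of the part of the monomial in the first $r$ rows. So the monomial is then divisible by some $\ini[\tau]$ exactly when each of the first $w$ columns of the recording tableau is $1,\dots,r$. Deleting these columns leaves an arbitrary semistandard tableau with $e$ boxes and at most $r$ rows. This gives \eqref{eq:hilbert}.
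\end{proof}

For $r=3$ and the labeling used in \cite{EHK}, no change of coordinates is needed. For each $r\geq4$, Example~\ref{ex:orient} gives a component with $p=r+1$ and $q=r^2-2r>r$. The following proposition applies to it and completes the proof of Theorem~\ref{thm:main}(c).

\begin{prop}
Suppose that the essential rows and columns of $F$ come first, that $p,q>r$, and that $m\geq p+r$ and $n\geq q+r$. For any suitable order, the elements of $\cI(X_F)$ of degree at most $d$ do not form a Gr\"obner basis.
\end{prop}

\begin{proof}
By symmetry let $w\geq0$, and suppose that they do. There are $r(m+n-r)>\dim X_F$ variables $x_{ij}$ with $j\leq r$ or $i>m-r$. So some monomial $z$ of degree at most $d$ in these variables is the leading monomial of an element $h\in\cI(X_F)$. We may take $h$ homogeneous in each row and column. No antidiagonal of length $r+1$ divides $z$, so $h\notin I_{r+1}$. Thus $h$ is congruent to a nonzero linear combination of the $f_\tau$. It follows that $z$ involves column $q$ and only the first $p$ rows. So $z$ contains some $x_{iq}$ with $i\leq m-r$, which is impossible since $q>r$.
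\end{proof}

\subsection{A Gr\"obner basis in the original coordinates}\label{sec:equiv}

Suppose that the essential rows and columns are among the first $N$. Write
\[(x_{ij})=\begin{pmatrix}P&Q\\R&S\end{pmatrix}\]
with $P$ of size $N\times N$. List the variables of $(P\ Q)$ row by row, then those of $R$ row by row, then those of $S$ row by row, and take the graded reverse lexicographic order. It is suitable. Monomials of equal degree are compared first by their $S$-parts, then by their $R$-parts, and then by the rest.

We let $m$ and $n$ be infinite and define the ideal $J$ by \eqref{eq:ideal}. It is graded by rows and columns. So the reduced Gr\"obner basis in a finite size consists of those elements of the reduced Gr\"obner basis of $J$ that involve only its variables. A \emph{shift} is a strictly increasing map on the row indices, or on the column indices, greater than $N$. Shifts preserve $J$ and the order. Since there are finitely many boundary polynomials, Theorem~\ref{thm:main}(d) follows from the next result.

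\begin{theorem}\label{thm:equiv}
The minimal generators of $\ini(J)$ have bounded degree. Hence the reduced Gr\"obner basis of $J$ consists of the shifts of finitely many polynomials.
\end{theorem}

Below, $u$, $v$ and $z$ denote monomials in $S$, in $R$, and in $P,Q$, respectively. Let $J_u\subset\C[P,Q,R]$ be the ideal of those $h$ for which $uh$ lies in the initial ideal of $J$ with respect to $S$-parts. For a homogeneous ideal $H\subset\C[P,Q,R]$ define $H_v\subset\C[P,Q]$ in the same way, using $R$-parts. Then $uvz\in\ini(J)$ if and only if $z\in\ini((J_u)_v)$.

Let $E$ be the ideal generated by the $f_\tau$ and by the minors of size $r+1$ of the matrix with $S$ set to zero. The $f_\tau$ do not involve $S$, as they use only essential rows or only essential columns. Write $Q_{>j}$ for the columns of $Q$ beyond column $j$, and $R_{>i}$ for the rows of $R$ beyond row $i$. Let $i(D)$ and $j(D)$ be the last row and column of an antidiagonal $D$, and let $I_0=(1)$.

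\begin{lemma}\label{lem:Ju}
We have
\[J_u=E+\sum I_a(Q_{>j(D)})\,I_b(R_{>i(D)}),\]
summed over the antidiagonals $D\mid u$ of positive length and all $a,b\geq0$ with $a+b+\deg D=r+1$.
\end{lemma}

\begin{proof}
Consider a minor of size $r+1$ that uses $a$ of the first $N$ rows and $b$ of the first $N$ columns. If $a+b\geq r+1$, its initial form with respect to $S$-parts is obtained by setting $S=0$. Otherwise the $S$-part of its antidiagonal is an antidiagonal $D$ of length $r+1-a-b$. The initial form is then $\pm D$ times an $a\times a$ minor of $Q_{>j(D)}$ times a $b\times b$ minor of $R_{>i(D)}$, and all such products occur.

So the formula holds if the minors and the $f_\tau$ are a Gr\"obner basis. By Theorem~\ref{thm:generic}, in each finite size it holds for $\kappa F$ with $\kappa\in\GL_N\times\GL_N$ general. Now $\kappa$ fixes the variables in $S$ and acts linearly on the others, so $(\kappa J)_u=\kappa(J_u)$. It carries $E$ to the corresponding ideal for $\kappa F$ and preserves the other summands. Applying $\kappa^{-1}$ gives the claim.
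\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
\emph{Step 1: separating rows from columns.} For $j\geq N$ let $G_j$ be the general linear group of the columns beyond $j$. These groups are nested, so their isotypic projections on $\C[P,Q]$ commute. Let $\C[P,Q]=\bigoplus_\theta\cO_\theta$ be the joint decomposition. Every $G_N$-stable subspace is compatible with it. By the Cauchy formula, $I_a(Q_{>j})$ is a sum of isotypic components for $G_j$, and hence a sum of some of the $\cO_\theta$.

For $\bi=(i_0,\dots,i_r)$ with $N<i_b\leq\infty$ put
\[E_\bi=E+\sum_{b:\ i_b<\infty}I_b(R_{>i_b}),\qquad \fa(v,\bi)=(E_\bi)_v.\]
These ideals are $G_N$-stable. Define $\bi(u,\theta)$ by letting $i_b$ be the minimum of $i(D)$ over the antidiagonals $D\mid u$ with
\[1\leq\deg D\leq r+1-b\qquad\text{and}\qquad\cO_\theta\subset I_{r+1-b-\deg D}(Q_{>j(D)}).\]
The minimum of the empty set is $\infty$. By Lemma~\ref{lem:Ju}, the ideals $J_u$ and $E_{\bi(u,\theta)}$ have the same component in $\cO_\theta\otimes\C[R]$. The projections act only on the coefficients of monomials in $R$. Therefore
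\begin{equation}\label{eq:theta}
(J_u)_v=\bigoplus_\theta\ \fa(v,\bi(u,\theta))\cap\cO_\theta.
\end{equation}

\emph{Step 2: finitely many ideals suffice.} Write $(v,\bi)\leq(v',\bi')$ if some row shift $\pi$ satisfies $\pi(v)\mid v'$ and $i'_b\leq\pi(i_b)$ for all $b$, where $\pi(\infty)=\infty$. This implies $\fa(v,\bi)\subset\fa(v',\bi')$. Encode $(v,\bi)$ as the word whose letter at row $i$ consists of the $N$ exponents of $v$ in that row and the set $\{b:i_b=i\}$. By Higman's lemma \cite{Hi}, the relation $\leq$ is a well-quasi-order. The same holds for divisibility of the monomials $z$ up to column shifts.

So the set of triples $(v,\bi,z)$ with $z\in\ini\fa(v,\bi)$ has finitely many elements $(v_t,\bi_t,z_t)$ such that every triple in it lies above one of them. We obtain
\begin{equation}\label{eq:sum}
\fa(v,\bi)=\sum_{t:\ (v_t,\bi_t)\leq(v,\bi)}\fa(v_t,\bi_t),
\end{equation}
because the right side is contained in the left side and has the same initial ideal.

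\emph{Step 3: bounding $u$ and $v$.} Fix $u$ and $v$. Only finitely many vectors $\bi(u,\theta)$ occur. For each $t$ and each of these vectors with $(v_t,\bi_t)\leq(v,\bi(u,\theta))$, choose a shift that shows this relation. Let $\pi_t$ be the pointwise maximum of the shifts chosen for $t$, discarding those $t$ for which there are none. Then $\pi_t$ is a shift, and it shows all these relations at once. Let $v'$ be the least common multiple of the $\pi_t(v_t)$.

For each $t$, each finite entry $i$ of $\bi_t$ and each length at most $r+1$, consider the antidiagonals $D\mid u$ of that length with $i(D)\leq\pi_t(i)$. If there are any, choose one with $j(D)$ minimal. Let $u'$ be the least common multiple of the chosen antidiagonals. Then $u'v'$ divides $uv$, and its degree is at most a constant $d_0$ independent of $u$ and $v$.

The ideal $I_a(Q_{>j})$ grows as $j$ decreases. Hence $(v_t,\bi_t)\leq(v,\bi(u,\theta))$ implies $(v_t,\bi_t)\leq(v',\bi(u',\theta))$. By \eqref{eq:theta} and \eqref{eq:sum} we get $(J_u)_v\subset(J_{u'})_{v'}$. So every minimal generator $uvz$ of $\ini(J)$ has $\deg uv\leq d_0$.

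\emph{Step 4: bounding $z$.} Renumbering the rows beyond $N$ that occur in a monomial, in an order preserving way, does not affect membership in $\ini(J)$. So it suffices to consider minimal generators in the first $N+d_0$ rows. If their degrees were unbounded, Higman's lemma would give one that is divisible by a column shift of another of smaller degree. This contradicts minimality.
\end{proof}

\section{Stabilization}\label{sec:stab}

Deleting an inessential column preserves the hypersurface $X_F$, but we must show that it is still part of the boundary. We use extremal factorizations.

\begin{lemma}\label{lem:maximal}
Every $M\in\cM$ of rank $r$ has a nonnegative factorization $(A,B)$ with the following property: if $g$ and $Ag^{-1}$ are nonnegative, then $g$ is monomial.
\end{lemma}

\begin{proof}
The nonnegative factorizations in which the columns of $A$ sum to one form a compact set. Choose one that maximizes $\det(A^TA)$. After scaling the rows of $g$, the factorization $(Ag^{-1},gB)$ lies in this set. Then the columns of $g$ sum to one and $|\det g|\geq1$. By Hadamard's inequality, $g$ is a permutation matrix.
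\end{proof}

\begin{prop}\label{prop:stab1}
If $X_F$ is a component in size $m\times n$, then it is a component in size $m\times n'$ for all $n'\geq q+r$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:maximal} to the matrix of Lemma~\ref{lem:witness}, obtaining a witness $(A,B)$. Let $B'$ consist of the essential columns of $B$, the identity matrix, and further nonnegative columns. If $(Ag^{-1},gB')$ is nonnegative, then $g$ is nonnegative, hence monomial. Now use Lemma~\ref{lem:unique}.
\end{proof}

With $r$ spare rows, fewer columns suffice.

\begin{prop}\label{prop:stab2}
If $F$ is a boundary polynomial, $m\geq p+r$ and $n\geq N$, then $X_F$ is a component of $\bd$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:finite} we may assume $q>N-r$. Then $q\geq r$. This is immediate for $r\geq4$, and for $r=3$ we have $q\in\{1,3,4\}$ by \cite[Theorem 6.1]{KRS}.

In a size where $X_F$ is a component, take a witness $(A,B)$ from Lemma~\ref{lem:witness} and the transpose of Lemma~\ref{lem:maximal}. Let $Z_k$ be the set of columns of $B$ that vanish in row $k$. No $Z_k$ is contained in another $Z_l$, since otherwise a small multiple of row $l$ could be subtracted from row $k$ without losing nonnegativity.

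Delete the positive columns of $B$, which are inessential. By Proposition~\ref{prop:bounds}, between $N-r+1$ and $N$ columns remain. They have at most $N$ zeros, and any $r$ of them are independent. Now add columns until there are $N$. Each new column has one zero, in a row that has fewer than $r-1$ zeros so far, and has general positive entries elsewhere. There is room for this, as $N+r-1=r(r-1)$. In the resulting matrix $B_0$, any $r$ columns are still independent, every column lies in some $Z_k$, and no $Z_k$ is contained in another.

We claim that if $B_0=gB'$ with $g$ invertible and $g,B'$ nonnegative, then $g$ is monomial. After a permutation, the diagonal of $g$ is positive. Let $Z'_l$ be the set of zeros in row $l$ of $B'$. By independence, $|Z'_l|\leq r-1$, and two of these sets share at most $r-2$ elements. Draw an arrow $k\to l$ if $k\neq l$ and $g_{kl}>0$. Then $Z_k$ is the intersection of $Z'_k$ and all $Z'_l$ with $k\to l$.

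If $k\to l$ and no arrow leaves $l$, then $Z_k\subset Z'_l=Z_l$, which is excluded. So if there is an arrow, there is a directed cycle, of length $c\geq2$ say. Let $W$ be the union of the $Z_k$ along the cycle. Each element of $W$ lies in two of the sets $Z'_l$ along the cycle. Hence $|W|\leq r-2$ if $c=2$, and $|W|\leq c(r-1)/2$ if $c\geq3$. In both cases $|W|<(c-1)(r-1)$. This gives $N\leq|W|+(r-c)(r-1)<N$, a contradiction that proves the claim.

Take as first factor the essential rows of $A$, the identity matrix, and further nonnegative rows. Take as second factor $B_0$ and further nonnegative columns. By the claim this factorization is unique up to monomial matrices, and Lemma~\ref{lem:unique} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $M$ lie on the component $X_F$. Since $q\leq N<n$, there is an inessential column. Deleting it gives a point of the hypersurface $X_F$ in size $m\times(n-1)$. If $n-1\geq q+r$, this hypersurface is a component by Proposition~\ref{prop:stab1}. This covers the first hypothesis. Otherwise $q\geq N-r+1$, so $p\leq2r-1$ by Proposition~\ref{prop:bounds}. Then $m\geq p+r$, and Proposition~\ref{prop:stab2} applies.

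For the last statement, Example~\ref{ex:orient} gives $F$ with $p=r$ and $q=N$. By Proposition~\ref{prop:stab2}, it defines a component for $m\geq2r$ and $n=N$. Every column is essential. By \eqref{eq:ideal}, deleting any one column maps $X_F$ onto a dense subset of $M^r_{m\times(n-1)}$. So no column can be deleted from a general matrix in $X_F$ without leaving the algebraic boundary.
\end{proof}

\section{Open Problems}\label{sec:open}

Three questions remain. First, we have no explicit list of the boundary polynomials with $p+q\leq r^2-r$, even for $r=4$. Theorem~\ref{thm:finite} reduces this to the single size $m=n=r^2-r+1$. Second, Theorem~\ref{thm:equiv} uses a block ordering of the variables and gives no explicit bound. We do not know whether it holds for the row by row ordering. Third, we have not determined the optimal threshold in Theorem~\ref{thm:stab} for $m<3r-1$ and $r\geq4$. For $2r\leq m<3r-1$ it lies between $(r-1)^2+1$ and $(r-1)^2+r+1$.

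\appendix
\section{Computations in Rank Four}\label{app}

For $r=4$ the numbers $\nu(\eta)$ can be found by hand. Consider the pairs of $4\times4$ matrices $g,h$ with $hg$ diagonal. The locus where $hg$ has rank $t$ and $g$ has rank $t+s$ has dimension $16+t+s(4-t-s)$. So the twelve equations $h_k(g_l)=0$, $k\neq l$, define a complete intersection with two components. One is $Y$. The other consists of four points on a line and four planes through that line. It is reduced, since four general $2\times2$ matrices of rank one are linearly independent. Therefore
\[\nu(\eta)=o(\eta)-\int_{\mathrm{Gr}(2,4)}\prod_l\sigma_{\eta(l)-1}\prod_k\sigma_{1^{\eta(k')-1}}.\]
Here $o(\eta)$ counts the orientations of the crown graph with indegrees $\eta$, the $\sigma$ are Schubert classes, and the integral is omitted if $\eta$ has a zero entry.

The $384$ admissible types form $15$ classes under permutation and transposition. Transposition changes the sign of $w$. The degrees below are the numbers $\nu(\delta-e_v)$.
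\[
\begin{array}{cc|cc|rr}
\delta(1..4)&\delta(1'..4')&\text{row degrees}&\text{column degrees}&d&w\\\hline
3321&1111&3,3,1,1&1,1,1,2&21&4\\
3222&1111&7,3,3,3&2,3,3,3&39&7\\
1322&2111&1,4,1,1&3,1,1,1&17&2\\
2222&2111&4,5,5,5&7,4,4,4&38&3\\
2321&2111&1,5,2,1&3,1,1,2&22&3\\
3221&2111&5,3,3,2&3,2,2,3&29&4\\
3311&2111&2,3,1,1&1,1,1,1&17&3\\
1222&3111&1,1,1,1&4,1,1,1&15&-2\\
2221&3111&1,2,2,1&5,1,1,2&19&-2\\
3211&3111&2,2,1,1&3,1,1,1&12&0\\
3211&2211&6,2,2,2&2,3,2,2&26&3\\
3121&2211&4,1,2,1&1,3,1,1&18&2\\
2221&2211&4,4,6,3&5,5,3,4&31&1\\
2131&2211&1,1,4,1&1,2,1,1&16&2\\
2122&2211&2,2,4,4&4,5,2,2&22&0
\end{array}
\]
For example, the ideal of a component of type $(3211;3111)$ is generated by the $5\times5$ minors and a single form of degree $12$.

\end{document}
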